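# A short proof of the Kahn–Park isoperimetric inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahn and Park proved that $\mathbb E\,h_A^{\log_2(3/2)}\ge 2\mu(A)(1-\mu(A))$ for every subset $A$ of the Hamming cube, where $h_A(x)$ counts the edges leaving $A$ at $x$. We give a self-contained half-page proof, in which the induction step consists of averaging one linear inequality. The same argument allows $k^{\log_2(3/2)}$ to be replaced by a smaller weight asymptotic to $\sqrt k$. This also gives a short proof of the Kahn–Park conjecture on cube partitions, which was recently settled with computer assistance.

## 1. Introduction

Let $\mu$ be the uniform probability measure on $\{0,1\}^n$, and let $\mathbb E$ be the corresponding expectation. For $A\subseteq\{0,1\}^n$ and $x\in A$, let $h_A(x)$ be the number of neighbours of $x$ outside $A$. For $x\notin A$ put $h_A(x)=0$. Throughout,
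$$\beta=\log_2(3/2)\approx 0.585 .$$
The main theorem of Kahn and Park is the following.

**Theorem 1** ([KP, Theorem 1.1]). *For every $n$ and every $A\subseteq\{0,1\}^n$,*
$$\mathbb E\,h_A^{\beta}\ \ge\ 2\mu(A)\bigl(1-\mu(A)\bigr).$$

Equality holds for subcubes of codimension 1 and 2. Thus the constant cannot be raised, and the exponent cannot be lowered.

### Previous work

Talagrand [T] proved that $\mathbb E\sqrt{h_A}\ge\sqrt2\,\mu(A)(1-\mu(A))$, and Bobkov and Götze [BG] improved $\sqrt2$ to $\sqrt3$. Eldan, Kindler, Lifshitz and Minzer [EKLM] gave simple proofs of Talagrand-type inequalities up to absolute constants. These results do not give the sharp constant in Theorem 1.

Kahn and Park prove Theorem 1 by induction on $n$. They use a Jensen-type lemma, a shifting argument and an optimization over the support of the boundary function. In the formulation of [BIM, Lemma 2.1], this reduces the theorem to the two-point inequality
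$$\max\Bigl\{\bigl((y-x)^{1/\beta}+B(y)^{1/\beta}\bigr)^{\beta},\ y-x+\tfrac12B(y)\Bigr\}+B(x)\ \ge\ 2B\Bigl(\frac{x+y}2\Bigr) \tag{$*$}$$
for $B(x)=2x(1-x)$ and $0\le x\le y\le1$. They verify $(*)$ separately in two regions. One region requires a count of critical points and a local expansion near the diagonal.

Later work obtains finer bounds from the same reduction.

- Beltran, Ivanisvili and Madrid [BIM, Theorem 1.3] proved
$$\mathbb E\,h_A^\gamma\ge 2\sqrt{2^{\gamma+1}-2}\;\mu(A)(1-\mu(A))\qquad(\tfrac12\le\gamma\le\beta).$$
At $\gamma=\beta$ this reproves Theorem 1, by the same two-region analysis.
- Durcik, Ivanisvili, Roos and Xie [DIRX], building on [BIM] and [DIR], proved the sharp bound $\mathbb E\sqrt{h_A}\ge\mu(A)\sqrt{\log_2(1/\mu(A))}$ for $\mu(A)\le\frac12$. They deduced the partition conjecture [KP, Conjecture 1.3]. Their two-point inequality is verified with the help of interval arithmetic.

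The simplest earlier proof of Theorem 1 that I know is the original one, or its version in [BIM].

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It keeps the outline of the induction in [T] and [KP]: split the cube in two, and gain on the half where $A$ is denser. Both the reduction to $(*)$ and the verification of $(*)$ are replaced by inequality (1) below, which follows from concavity and completing a square. No outside result is used.

Section 3 is not needed for Theorem 1. It shows that the same proof gives a stronger inequality, Theorem 2, which appears to be new, and draws two consequences.

## 2. Proof of Theorem 1

Write $\varphi(k)=k^\beta$.

**Step 1: a linear inequality.** *For every integer $k\ge0$ and every $t\in[0,1]$,*
$$\varphi(k+1)\ \ge\ \Bigl(1-\frac{t^2}2\Bigr)\varphi(k)+t. \tag{1}$$

For $k=0$ this says $1\ge t$. Let $k\ge1$. Since $2^\beta=\frac32$, the concave function $(1+s)^\beta$ lies above its chord $1+s/2$ on $[0,1]$. Taking $s=1/k$ gives the first inequality in
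$$\varphi(k+1)-\varphi(k)\ \ge\ \frac{\varphi(k)}{2k}\ \ge\ \frac1{2\varphi(k)}\ \ge\ t-\frac{t^2}2\varphi(k). \tag{2}$$
The second holds because $\beta\ge\frac12$, and the third is $(1-t\varphi(k))^2\ge0$.

**Step 2: induction on $n$.** The theorem is trivial if $n=0$ or $A=\emptyset$. Otherwise, for $i=0,1$, let
$$A_i=\{x\in\{0,1\}^{n-1}:(x,i)\in A\},$$
and let $a_i$ be the measure of $A_i$ in $\{0,1\}^{n-1}$. Then $a:=\mu(A)=(a_0+a_1)/2$. By symmetry assume $a_0\ge a_1$, and put
$$t=\frac{a_0-a_1}{a_0}\in[0,1],\qquad D=A_0\setminus A_1 .$$
The set $D$ has measure at least $a_0-a_1=ta_0$.

We have $h_A(x,0)=h_{A_0}(x)+\mathbf 1_D(x)$. Hence, by (1) on $D$ and trivially off $D$,
$$\varphi\bigl(h_A(x,0)\bigr)\ \ge\ \Bigl(1-\frac{t^2}2\Bigr)\varphi\bigl(h_{A_0}(x)\bigr)+t\,\mathbf 1_D(x).$$
Average over $x$ and apply the induction hypothesis to $A_0$:
$$\mathbb E_x\,\varphi\bigl(h_A(x,0)\bigr)\ \ge\ (2-t^2)\,a_0(1-a_0)+t^2a_0\ =\ 2a_0(1-a_0)+(ta_0)^2 .$$
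On the other half, $h_A(x,1)\ge h_{A_1}(x)$, so the induction hypothesis gives
$$\mathbb E_x\,\varphi\bigl(h_A(x,1)\bigr)\ \ge\ 2a_1(1-a_1).$$
Adding these two bounds and recalling that $ta_0=a_0-a_1$, we obtain
$$2\,\mathbb E\,\varphi(h_A)\ \ge\ 2a_0(1-a_0)+2a_1(1-a_1)+(a_0-a_1)^2\ =\ 4a(1-a).\qquad\blacksquare$$

## 3. What else the proof gives

Step 2 uses only that $\varphi$ is nonnegative, nondecreasing and satisfies (1). This suggests defining
$$\psi(0)=0,\qquad\psi(1)=1,\qquad\psi(k+1)=\psi(k)+\frac1{2\psi(k)}\quad(k\ge1).$$
The first values are $0,\ 1,\ \frac32,\ \frac{11}6$.

**Theorem 2.** *For every $A\subseteq\{0,1\}^n$,*
$$\mathbb E\,\psi(h_A)\ \ge\ 2\mu(A)\bigl(1-\mu(A)\bigr).$$

*Proof.* The function $\psi$ is nonnegative and increasing. It satisfies (1) for $k=0$ because $t\le 1$, and for $k\ge1$ by the last inequality in (2), with $\psi$ in place of $\varphi$. Step 2 now applies word for word. $\blacksquare$

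We will use the bounds
$$\psi(k)\le k\qquad\text{and}\qquad\psi(k)\le\tfrac32\sqrt{k/2}\qquad(k\ge0). \tag{3}$$
The first holds because the increments of $\psi$ are at most 1. The second says that $\psi(k)^2\le 9k/8$. This is true for $k=0,1,2$, and it follows for larger $k$ by induction, since for $k\ge2$
$$\psi(k+1)^2-\psi(k)^2=1+\frac1{4\psi(k)^2}\le\frac{10}9<\frac98 .$$

The same identity shows that $\psi(k)\to\infty$, and then that $\psi(k)\sim\sqrt k$. Moreover $k^\beta=\frac32(k/2)^\beta$, so $\psi(k)=k^\beta$ for $k\le2$ and, by (3), $\psi(k)<k^\beta$ for $k\ge3$. Thus Theorem 2 strengthens Theorem 1.

### Best constants for smaller exponents

**Corollary 3.** *For $\frac12\le\gamma\le\beta$ and every $A\subseteq\{0,1\}^n$,*
$$\mathbb E\,h_A^\gamma\ \ge\ \frac{2^{\gamma+2}}3\,\mu(A)\bigl(1-\mu(A)\bigr),$$
*with equality for subcubes of codimension 2. In particular, the best constant in Talagrand's inequality is $4\sqrt2/3$.*

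*Proof.* We have $\psi(k)\le\frac32(k/2)^\gamma$ for all integers $k\ge0$. This is trivial for $k=0$, says $2^\gamma\le\frac32$ for $k=1$, and follows from (3) for $k\ge2$. Now apply Theorem 2. For a subcube of codimension 2, both sides equal $2^\gamma/4$. $\blacksquare$

For $\gamma<\beta$ this improves the constant of [BIM, Theorem 1.3] to the upper bound noted there. The computer-assisted bounds of [DIRX] describe $\mathbb E\sqrt{h_A}$ more finely, so the point here is the short proof.

### The partition conjecture

Let $\nabla(A,B)$ be the set of edges between $A$ and $B$. Kahn and Park [KP, Conjecture 1.3] conjectured that there is an absolute constant $K$ such that
$$|\nabla(A,B)|+K\sqrt n\,|W|\ge2^{n-1}$$
for every partition $(A,B,W)$ of the cube with $\mu(A)=\frac12$. This was proved with $K=1$ in [DIRX, Theorem 1.2]. Theorem 2 recovers that result without computer assistance.

**Corollary 4.** *Let $(A,B,W)$ be a partition of $\{0,1\}^n$ with $\mu(A)=\frac12$. Put $e=2^{-n}|\nabla(A,B)|$ and $w=\mu(W)$. Then*
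$$e+\tfrac34\sqrt n\,w+w^2\ \ge\ \tfrac12\qquad\text{and}\qquad e+\sqrt n\,w\ \ge\ \tfrac12 .$$

*Proof.* Let $d_S(x)$ be the number of neighbours of $x$ in $S$. Apply Theorem 2 to $B\cup W$ and to $A\cup W$, using $\psi(k)\le k$ at vertices outside $W$. This gives
$$\tfrac12\le e+\mathbb E\bigl[\mathbf 1_W\,\psi(d_A)\bigr],\qquad \tfrac12-2w^2\le e+\mathbb E\bigl[\mathbf 1_W\,\psi(d_B)\bigr].$$
Since $d_A+d_B\le n$, the second bound in (3) and concavity of the square root give
$$\psi(d_A)+\psi(d_B)\le\tfrac32\sqrt n .$$
Averaging the two preceding inequalities therefore proves the first claim.

If $w\le\sqrt n/4$, the second claim follows from the first. If $w>\sqrt n/4$ and $n\ge2$, then $\sqrt n\,w>n/4\ge\frac12$. If $w>\sqrt n/4$ and $n=1$, then $w=\frac12$, and the claim again holds. $\blacksquare$
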